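\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ann}{Ann}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Almost complex structures via octonion multiplication]
{Almost Complex Structures on Six-Manifolds\\ via Octonion Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q60; 53C28; 55P45; 55P62}

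\begin{document}

\begin{abstract}
Granja and Milivojevi\'c computed the minimal model of a component of the space of almost complex structures on a closed six-manifold, assuming $b_1=0$ and $c_1c_2-c_3\neq 0$. We give a short proof of their theorem. The universal cover of the component is weakly equivalent to an H-space, whose product comes from multiplying octonions, and the result follows from Hopf's theorem. The argument also shows that the component is a simple space, and not only a nilpotent one. We further derive their formula for the intersection number of two sections of the twistor space from a single Euler class.
\end{abstract}

\maketitle

\section{Introduction}

Any complex structure on a manifold is a point of the much larger space of almost complex structures, and this larger space can be studied by homotopy theory. For an oriented Riemannian six-manifold $M$ it is homotopy equivalent to the space of sections of the \emph{twistor space} $Z\to M$, the bundle of orthogonal complex structures on the tangent spaces that induce the given orientation.

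Granja and Milivojevi\'c~\cite{GM} proved two main results about these sections for closed connected $M$. Let $J(M)$ be the component of an almost complex structure $J$, and put
\[
N=\int_M c_1c_2-c_3 .
\]
If $b_1=0$ and $N\neq0$, then $J(M)$ is nilpotent, its fundamental group is finite cyclic, and its minimal model has zero differential, with $b_4$, $b_3$, $b_2$, $1$ generators in degrees $3$, $4$, $5$, $7$~\cite[Theorem~4.4]{GM}. The other result expresses the intersection number of two sections of $Z$ through Chern classes~\cite[Theorem~5.10]{GM}. We reprove both (Theorems~\ref{main} and~\ref{intersection}), and in the first we strengthen ``nilpotent'' to ``simple''.

The proof in~\cite{GM} uses spinors to present $J(M)$ as the base of a fibration whose fiber is a circle up to homotopy, and whose total space $\Gamma$ is the space of sections of an $S^7$-bundle. The rational type of $\Gamma$ is found from that of $B\mathrm{Aut}^+(S^7)$, M{\o}ller's theorem on localization of section spaces~\cite{M}, and Thom's theorem on mapping spaces~\cite{T}. Nilpotency of $J(M)$ is taken from~\cite{M}, and its fundamental group from Crabb and Sutherland~\cite{CS}. A spectral sequence argument then gives a non-minimal model, from which two generators are cancelled. Another route, mentioned in~\cite{GM}, is the Haefliger--Sullivan model of a section space~\cite{H}. See~\cite{AC,A,MR} for calculations of this kind with projective spaces as fibers.

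We keep the fibration of~\cite{GM}, which we construct directly, and replace the rest by one observation: \emph{$\Gamma$ is an H-space}. Indeed, the $S^7$-bundle is the sphere bundle of $\C\oplus\Lambda^2_\C TM$. Since $\Lambda^2_\C TM$ is always spin, this sum can be made into a bundle of octonion algebras. When $N\neq0$, the spaces $\Gamma$ and $J(M)$ have the same universal cover up to weak equivalence, so the multiplication accounts both for the nilpotency of $J(M)$ and for the vanishing of the differential. It remains only to count homotopy groups, which the five lemma does. No localization, spectral sequence or model of a fibration is needed. Beyond basic topology we use three classical facts, listed at the end of Section~\ref{prelim}, and no result of the papers just cited.

The closest precedent is the work of Ferlengez, Granja and Milivojevi\'c~\cite{FGM}. For $c_1=0$ they noted that the inclusion $\mathrm{SU}(3)\subset G_2$ makes $\Gamma$ an H-space~\cite[Remark~5.2]{FGM}, and they used the homotopy sequence of the fibration to treat $S^6$ and connected sums of copies of $S^3\times S^3$. In their setting the circle acts by octonion multiplication. Our argument requires no relation between the circle action and the product, and this is why $c_1$ may be arbitrary. The passage from spin structures to $G_2$-structures is classical (see~\cite{G} and~\cite[Section~IV.10]{LM}), and fiberwise multiplications on sphere bundles were studied in general by Cook and Crabb~\cite{CC}.

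\subsection*{Notation and conventions}

Throughout, $M$ is a closed connected six-manifold with a smooth almost complex structure $J$, the induced orientation, and a metric for which $J$ is orthogonal. Its Betti numbers are $b_i$ and its Chern classes are $c_i$. Cohomology has integer coefficients unless we indicate otherwise.

Spaces of maps and sections consist of continuous maps, with the compact-open topology. Those that occur here are locally contractible, so their components have universal covers. We take $J(M)$ to be the component of $J$ in the space of sections of $Z$. As usual, requiring smoothness or dropping orthogonality does not change its homotopy type.

H-spaces have a strict unit and need not be associative. A path connected space is \emph{simple} if its fundamental group is abelian and acts trivially on the higher homotopy groups. Path connected H-spaces are simple, and simple spaces are nilpotent.

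\section{Preliminaries}\label{prelim}

An orthogonal complex structure on $T_xM$ is determined by its $(-i)$-eigenspace in $T_xM\otimes\C$. The subspaces that arise are exactly the three-dimensional ones that are isotropic for the complex bilinear extension of the metric. The fiber $Z_x\cong \mathrm{SO}(6)/\mathrm{U}(3)$ is thus one of the two components of the isotropic Grassmannian, and is a complex manifold of dimension three. We orient $Z$ by the orientation of $M$ and the complex orientation of the fibers.

Let $V=\Lambda^2_\C TM$, a Hermitian bundle of rank three. The next lemma is part of~\cite[Proposition~3.1]{GM}. We prove it by writing out Cartan's equations for the isotropic subspace of a pure spinor (cf.~\cite[Section~IV.9]{LM}), which can be checked without Clifford algebras.

\begin{Lemma}\label{twistor}
There is an isomorphism of bundles $\PP(\C\oplus V)\cong Z$ which is biholomorphic on fibers and takes the section $[1:0]$ to $J$.
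\end{Lemma}

\begin{proof}
Let $U=(T_xM,J)$. The eigenspaces of $J$ for $i$ and $-i$ give $T_xM\otimes\C=U\oplus U^*$, with quadratic form $v+\xi\mapsto 2\xi(v)$. For nonzero $(t,\beta)\in\C\oplus\Lambda^2U$ put
\[
I(t,\beta)=\{\,v+\xi\in U\oplus U^* : tv=\iota_\xi\beta,\ \ v\wedge\beta=0\,\}.
\]
If $t\neq0$, the second equation follows from the first, because $2\,\iota_\xi\beta\wedge\beta=\iota_\xi(\beta\wedge\beta)=0$. Then $I(t,\beta)$ is the graph of the skew map $\beta/t\colon U^*\to U$. If $t=0$, write $\beta=v_1\wedge v_2$ and let $P$ be the span of $v_1$ and $v_2$. Then $I(0,\beta)=P\oplus\Ann(P)$, which is not a graph over $U^*$. In either case $I(t,\beta)$ is isotropic of dimension three, and it determines $[t:\beta]$.

Being the kernel of a matrix of constant rank with entries linear in $(t,\beta)$, the subspace $I(t,\beta)$ varies holomorphically. Since $I(1,0)=U^*$ corresponds to $J$, we obtain an injective holomorphic map $\PP(\C\oplus\Lambda^2U)\to Z_x$. Both sides are compact connected complex threefolds, so it is a biholomorphism. It commutes with the unitary group of $U$, and hence gives an isomorphism of bundles.
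\end{proof}

If $x_1,x_2,x_3$ are the Chern roots of $TM$, those of $V$ are $c_1-x_j$. So for every line bundle $L$,
\begin{equation}\label{twisted}
c_3(V\otimes L)=\prod_{j=1}^3(h-x_j)=h^3-c_1h^2+c_2h-c_3,
\qquad h=c_1+c_1(L).
\end{equation}
Adding up the roots, and taking $L$ trivial in~\eqref{twisted}, we get
\begin{equation}\label{chern}
c_1(V)=2c_1,\qquad c_3(V)=c_1c_2-c_3 .
\end{equation}

We will use the following classical facts.
\begin{enumerate}
\item[(A)] The automorphism group $G_2\subset \mathrm{SO}(\operatorname{Im}\OO)=\mathrm{SO}(7)$ of the octonions lifts to a subgroup of $\Spin(7)$, and $\Spin(7)/G_2\cong S^7$~\cite[Section~IV.10]{LM}.
\item[(B)] (Serre~\cite{S}.) The group $\pi_k(S^7)$ is finite for $k\neq7$.
\item[(C)] (Hopf, Cartan--Serre; see~\cite[Sections~12 and~15]{FHT}.) Let $X$ be a simply connected H-space with each $\pi_k(X)\otimes\Q$ finite-dimensional. Then $H^*(X;\Q)$ is a free graded-commutative algebra with $\dim\pi_k(X)\otimes\Q$ generators in degree $k$.
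\end{enumerate}

\section{An octonion bundle over an almost complex six-manifold}

Let $\Sigma\to M$ be the unit sphere bundle of $\C\oplus V$. Let $\Gamma$ be its space of sections, with base point $\sigma=(1,0)$. As a real bundle,
\[
\C\oplus V=\R\sigma\oplus W,\qquad W=i\R\oplus V,
\]
where $W$ is oriented and of rank seven.

\begin{Proposition}\label{hspace}
The bundle $\Sigma$ has a continuous fiberwise multiplication with unit $\sigma$. In particular, $\Gamma$ is an H-space.
\end{Proposition}

\begin{proof}
The class $w_2(W)$ is the reduction of $c_1(V)=2c_1$, so it vanishes and $W$ has a spin structure. The associated bundle with fiber $\Spin(7)/G_2\cong S^7$ has a section, since $\dim M=6$. Hence the structure group of $W$ reduces to $G_2$. This makes $\R\sigma\oplus W$ a bundle of octonion algebras with unit $\sigma$ and with the given norm. A product of octonions of norm one has norm one.
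\end{proof}

The homotopy groups of $\Gamma$ are found by the standard comparison with maps to an Eilenberg--Mac\,Lane space, in the spirit of Thom~\cite{T}.

\begin{Lemma}\label{groups}
The space $\Gamma$ is path connected, and
\begin{enumerate}
\item[(i)] $\pi_k(\Gamma)\otimes\Q\cong H^{7-k}(M;\Q)$ for all $k\geq1$;
\item[(ii)] $\pi_1(\Gamma)\cong\Z$, and the loop $\lambda\mapsto\lambda\sigma$, $\lambda\in S^1\subset\C$, represents $\pm N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Stereographic projection from $\sigma$ identifies $\Sigma$ with the fiberwise one-point compactification of $W$. Represent the Thom class of $W$ by a map $u\colon\Sigma\to K=K(\Z,7)$ sending $\sigma(M)$ to the base point. On a fiber, $u$ is a generator $g\colon S^7\to K$ of $\pi_7(K)$.

Triangulate $M$. For a subcomplex $A$, let $\Gamma_A$ be the H-space of sections of $\Sigma$ over $A$, and let $u_A\colon\Gamma_A\to\Map(A,K)$ be composition with $u$. We claim that $u_A$ is a map of path connected spaces which is bijective on $\pi_1$, surjective on $\pi_2$, and bijective on every $\pi_k\otimes\Q$. This is clear if $A$ is empty. If $B$ is obtained from $A$ by attaching a $d$-simplex, then trivializing $W$ over the simplex gives a map of fibrations
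\[
\begin{array}{ccccc}
\Omega^dS^7&\longrightarrow&\Gamma_B&\longrightarrow&\Gamma_A\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\Omega^dK&\longrightarrow&\Map(B,K)&\longrightarrow&\Map(A,K).
\end{array}
\]
The left map is homotopic to $\Omega^dg$, which has all the claimed properties by~(B), because $d\leq6$. All six spaces are H-spaces, so their fundamental groups are abelian, and the five lemma carries the claim from $A$ to $B$. Hence it holds for $M$. As
\[
\pi_k\Map(M,K)=H^7(S^k\times M,\,*\times M)\cong H^{7-k}(M),
\]
this proves (i) and shows that $\pi_1(\Gamma)\cong H^6(M)=\Z$.

The loop in (ii), viewed as a map $S^1\times M\to\Sigma$, is the fiberwise compactification of the inclusion $i\R\oplus0\subset i\R\oplus V$. The Thom class of $i\R\oplus V$ is the suspension of that of $V$, which restricts to the Euler class $c_3(V)$ on the zero section. So the loop corresponds to $\pm c_3(V)\in H^6(M)$, that is, to $\pm N$ by~\eqref{chern}.
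\end{proof}

\section{The minimal model of the space of almost complex structures}

\begin{Theorem}[cf.~{\cite[Theorem~4.4]{GM}}]\label{main}
Let $(M,J)$ be a closed connected almost complex six-manifold with $b_1=0$ and $N=\int_Mc_1c_2-c_3\neq0$. Then $J(M)$ is simple, hence nilpotent, its fundamental group is $\Z/N$, and its universal cover is weakly equivalent to an H-space. Its minimal model is
\[
\big(\Lambda(z_3^i,\,z_4^j,\,z_5^k,\,z_7),\ d=0\big),
\qquad 1\leq i\leq b_4,\quad 1\leq j\leq b_3,\quad 1\leq k\leq b_2,
\]
where subscripts denote degrees. In particular, $J(M)$ is formal.
\end{Theorem}

\begin{proof}
By Lemma~\ref{twistor}, $\Sigma$ is a circle bundle over $Z$. Its homotopy lifting property, applied to products of discs with $M$, shows that the induced map $q\colon\Gamma\to J(M)$ is a Serre fibration. The fiber over $J$ consists of the sections $f\sigma$ with $f\colon M\to S^1$. Since $b_1=0$, every such $f$ has a logarithm, so the fiber deformation retracts to the circle of constant $f$. By Lemma~\ref{groups}(ii), the homotopy sequence of $q$ ends in
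\[
0\to\pi_2(\Gamma)\to\pi_2(J(M))\to\Z\xrightarrow{\ \pm N\ }\Z\to\pi_1(J(M))\to0 .
\]
Thus $\pi_1(J(M))=\Z/N$ and $q$ is surjective on $\pi_1$. As $N\neq0$, it is bijective on $\pi_k$ for all $k\geq2$. The H-space $\Gamma$ is simple, so $J(M)$ is simple too. Moreover, $q$ lifts to a weak equivalence of universal covers $\tilde q\colon\widetilde\Gamma\to\widetilde J$, and the multiplication of $\Gamma$ lifts to make $\widetilde\Gamma$ an H-space.

The deck transformations of $\widetilde\Gamma$ are the left multiplications by the points over $\sigma$. These points can be joined to the unit, so the deck transformations are homotopic to the identity. Since $\tilde q$ is equivariant for the surjection $\Z\to\Z/N$, the group $\Z/N$ acts trivially on the cohomology of $\widetilde J$. The transfer for the finite covering $\widetilde J\to J(M)$ now gives
\[
H^*(J(M);\Q)\cong H^*(\widetilde J;\Q)^{\Z/N}=H^*(\widetilde J;\Q)\cong H^*(\widetilde\Gamma;\Q).
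\]
By (C) and Lemma~\ref{groups}(i), this algebra is free, with $b_{7-k}$ generators in each degree $k\geq2$. As $b_5=b_1=0$, these are the generators in the statement. Finally, if the rational cohomology of a space is free, then choosing a cocycle for each generator defines a quasi-isomorphism from the cohomology, with zero differential, to the algebra of rational polynomial forms. So the cohomology is the minimal model, and the space is formal.
\end{proof}

\begin{Remark}
The identity component of $\Map(M,S^1)$ deformation retracts to the constant maps whatever $b_1$ may be. Hence $\tilde q$ is a weak equivalence as soon as $N\neq0$, and then $\pi_k(J(M))\otimes\Q\cong H^{7-k}(M;\Q)$ for $k\geq2$. The value of $\pi_1(J(M))$ in Theorem~\ref{main} is the one given by~\cite[Theorem~2.12]{CS}.
\end{Remark}

\begin{Example}
For $S^6$ we have $N=-2$, so the fundamental group is $\Z/2$ and the minimal model is $\Lambda(z_7)$, in agreement with~\cite{FGM}. The quadric in $\CP^4$ is not spin, but Proposition~\ref{hspace} applies to it all the same. For its complex structure $N=24-4=20$, so $J(M)$ is a simple space with fundamental group $\Z/20$ and minimal model $\Lambda(z_3,z_5,z_7)$.
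\end{Example}

\section{Intersection numbers of sections of the twistor space}

The intersection formula needs only Lemma~\ref{twistor} and the Chern class formulas that follow it. In particular, we do not need the cohomology ring of $Z$ or the comparison of $\mathrm{spin}^c$ structures used in~\cite{GM}.

\begin{Theorem}[{\cite[Theorem~5.10]{GM}}]\label{intersection}
Let $J$ and $J'$ be orthogonal almost complex structures on $M$ inducing the same orientation, with Chern classes $c_i$ and $c_i'$. The homological intersection number of the corresponding sections $s,s'\colon M\to Z$ is
\[
\int_M \tfrac18\big(c_1^3+c_1^2c_1'-c_1c_1'^2-c_1'^3\big)+\tfrac12\big(c_1c_2'+c_1'c_2'\big)-c_3 .
\]
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{twistor} to $J'$ and write $Z=\PP(\C\oplus V')$. Projecting the tautological line to $V'$ defines a section of $V'\otimes\mathcal O(1)$ over $Z$ which vanishes exactly on $s'(M)$. In the chart $[1:\beta]$ this section is $\beta$ itself, so $s'(M)$ is Poincar\'e dual to $c_3(V'\otimes\mathcal O(1))$. The intersection number is therefore $\int_Mc_3(V'\otimes L)$, where $L=s^*\mathcal O(1)$.

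The vertical tangent bundle of $Z$ along $s$ is $\Hom\big(L^*,(\C\oplus V')/L^*\big)$. By Lemma~\ref{twistor} applied to $J$, it is also $V$. Comparing first Chern classes gives $2c_1'+4c_1(L)=2c_1$. So in rational cohomology, formula~\eqref{twisted} for $J'$ holds with $h=c_1'+c_1(L)=\frac12(c_1+c_1')$, and
\[
c_3(V'\otimes L)=h^2(h-c_1')+hc_2'-c_3'
=\tfrac18(c_1+c_1')^2(c_1-c_1')+\tfrac12(c_1+c_1')c_2'-c_3' .
\]
This is the stated integrand, since $c_3$ and $c_3'$ both equal the Euler class of $M$.
\end{proof}

\begin{Remark}
Using $c_1^2-2c_2=p_1=c_1'^2-2c_2'$, the intersection number can be written as
\[
\int_M\tfrac14(c_1+c_1')(c_2+c_2')-c_3 .
\]
For $J'=J$ this is $N$. Under the hypotheses of Theorem~\ref{main}, the self-intersection of $J$ and the order of $\pi_1(J(M))$ thus agree up to sign, because each is computed by the Euler class of $V$.
\end{Remark}

\end{document}
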